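\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\X}{\mathcal X_{\Pc}}
\DeclareMathOperator{\dist}{dist}

\title{Polyhedral Markov partitions for commuting toral automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a polyhedral Markov partition for every Cartan action of
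$\Z^{n-1}$ on the $n$-torus. Conversely, we show that a mixing Anosov
$\Z^2$-action by toral automorphisms has a piecewise smooth Markov partition
only if, up to finite index and finite cover, it is a product of Cartan actions
on the $3$-torus. In every rank, piecewise smooth Markov partitions of mixing
Anosov actions are piecewise linear. These results extend theorems of Adler,
Weiss and Cawley to higher rank, and answer a question of Labb\'e and Selinger
for this class of actions.
\end{abstract}

\section{Non-technical overview}\label{sec:overview}

We begin with an example. The matrices
\[
M_1=\begin{pmatrix}0&0&1\\1&0&2\\0&1&-1\end{pmatrix},\qquad
M_2=M_1+I=\begin{pmatrix}1&0&1\\1&1&2\\0&1&0\end{pmatrix}
\]
commute and act invertibly on the torus $\R^3/\Z^3$. Cut this torus into
finitely many small pieces of different colors. A point $x$ then produces a
coloring of the square grid: the site $(i,j)$ receives the color of
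$M_1^iM_2^jx$. We would like these colorings, together with their limits, to be
exactly the colorings that obey a finite list of local rules. In that case the
pieces form a \emph{Markov partition}.

For one matrix alone, this cannot be done in dimension three with pieces that
have smooth faces \cite{Bowen78}. For the two matrices together, we will see
that polyhedra suffice.

There are coordinates $p_1,p_2,p_3$ on $\R^3$ in which both matrices are
diagonal. Call \emph{wall} a plane $p_i=\text{constant}$ that passes through an
integer point. Walls are dense, so we can use finitely many bits of them to cut
the torus into small polyhedra. The task of the local rules is to certify on
which side of a wall a point lies, however close to the wall it may be.

Suppose for instance that $x$ is very close to the origin. The sites where
$M_1^iM_2^jx$ is still close to the origin fill a large triangle, as in
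Figure~\ref{fig:triangle}. The colors there record the signs of $p_1,p_2,p_3$,
and local rules pass these signs from site to site. Now $M_2$ stretches $p_1$
and shrinks the other two coordinates. So the sign of $p_1$ travels upward,
inside the triangle, until $p_1$ is large enough for a wrong sign to be noticed.
The matrices $M_1^{-1}$ and $M_1M_2^{-1}$ do the same for $p_2$ and $p_3$. Three
directions of travel are needed, and the powers of a single matrix offer only
two.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[thick,fill=black!8] (-2.66,1.96)--(1.96,0.70)--(0.70,-2.66)--cycle;
\draw[->,thick] (0,0)--(0,1.22) node[midway,right] {$M_2$};
\draw[->,thick] (0,0)--(-1.22,0) node[midway,above] {$M_1^{-1}$};
\draw[->,thick] (0,0)--(1.22,-1.22);
\node at (0.95,-0.15) {\small $M_1M_2^{-1}$};
\fill (0,0) circle (1.6pt);
\node at (0.6,1.65) {$|p_1|$ is large};
\node at (-2.2,-0.6) {$|p_2|$ is large};
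\node at (2.6,-1.2) {$|p_3|$ is large};
\end{tikzpicture}
\caption{The sites at which an orbit stays near the origin. Each sign is checked
on one side of the triangle.}
\label{fig:triangle}
\end{figure}

The rest of the paper turns this picture into a proof, and shows that for two
commuting matrices it is essentially the only source of smooth Markov
partitions.

\section{Background and related work}

Adler and Weiss \cite{AW} built Markov partitions for hyperbolic automorphisms
of $\T^2$ by cutting along eigenlines. Markov partitions exist for hyperbolic
automorphisms in every dimension \cite{Sinai,Bowen70}, but they are seldom
smooth. Following Bowen \cite{Bowen78}, Cawley \cite{Cawley} proved that a
piecewise smooth one is piecewise linear, and that it exists only when a power
of the matrix is rationally a direct sum of $2\times2$ blocks. Hughes and de
Jong \cite{HdJ} recently obtained the analogue for expanding endomorphisms.

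Much less is known for $\Z^d$-actions with $d\geq2$. Einsiedler and Schmidt
\cite{ES} studied algebraic actions of positive entropy, which never live on a
finite-dimensional torus. The $\times2,\times3$ system has a classical coding of
finite type by digits in base $6$; see \cite{Rudolph,WY,Kopra}. Labb\'e
\cite{Labbe} found polygonal Markov partitions for certain $\Z^2$-rotations.
Labb\'e and Selinger \cite{LS} then described the hat tilings by a Markov
partition with a partly fractal boundary. Their paper closes by asking which
toral $\Z^2$-actions have smooth boundaries, and whether smooth implies
piecewise linear as in Cawley's theorem.

We answer both parts for mixing Anosov actions by automorphisms, using the
definition of Markov partition in \cite{LS}. Existence is
Theorem~\ref{thm:existence}, linearity is Theorem~\ref{thm:flat}, and the
classification is Theorem~\ref{thm:classification}. We know of no earlier Markov
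partition, smooth or not, for an irreducible action of rank at least two by
toral automorphisms. Rotations, such as the one behind the hat, are not treated
here.

Some of our tools are borrowed. Cutting a torus along dense hyperplanes
generalizes \cite{AW} and is standard for cut and project tilings \cite{FHK}.
The chains of ambiguous sites in Section~\ref{sec:smooth} play the role of the
Conway worms discussed in \cite{LS}, and Lemma~\ref{lem:worms} adapts the
argument on diamonds from \cite[Chapter~8]{LM}. Lemma~\ref{lem:growth} is a
familiar estimate in the spirit of \cite{Katznelson}.

\section{The construction, in detail}\label{sec:construction}

\subsection{Actions of Cartan type}

An \emph{action} is a homomorphism $k\mapsto A_k$ from $\Z^d$ to
$\mathrm{GL}_n(\Z)$, acting on $\T^n=\R^n/\Z^n$. It is \emph{Anosov} if some
$A_k$ is hyperbolic, and \emph{mixing} if no $A_k$ with $k\ne0$ has a root of
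unity as an eigenvalue. We use the Euclidean norm on $\R^n$ and the maximum norm
on $\Z^d$. An \emph{$r$-cube} is a ball of radius $r$ in $\Z^d$.

A \emph{Cartan action} is a faithful action of $\Z^{n-1}$, $n\geq2$, for which
$\Q^n$ can be identified with a totally real number field on which each $A_k$ is
multiplication by a unit; see \cite{KKS}. The example of
Section~\ref{sec:overview} is Cartan, with field $\Q(\cos(2\pi/7))$.

\begin{definition}
An action has \emph{Cartan type} if there are a subgroup $\Gamma\subseteq\Z^d$
of finite index and an identification $\Q^n=F_1\oplus\dots\oplus F_s$, where
$F_i$ is a totally real field of degree $n_i\geq2$ on which $\Gamma$ acts
through a group of units of rank $n_i-1$.
\end{definition}

Such an action is Anosov, since the non-hyperbolic elements of $\Gamma$ lie in
finitely many hyperplanes. We fix one for the rest of this section.

\subsection{Walls}

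Projecting to $F_i$ and applying a real embedding gives a linear form on $\R^n$.
These $n$ forms are a basis of eigenvectors for $\Gamma$. Let $\Hc$ be the set
of images of their kernels under all the $A_k$. It is a finite set of
hyperplanes. For $H\in\Hc$, let $\nu_H$ be a form of norm one with kernel $H$,
define the character $\lambda_H$ of $\Gamma$ by
$\nu_H\circ A_\gamma=\lambda_H(\gamma)\nu_H$, and let $V_H$ be the real span of
$H\cap\Z^n$.

The quotient $\R^n/V_H$ is a copy of some $F_i\otimes\R$. One embedding of $F_i$
gives $\lambda_H$, and the others give the characters on $H/V_H$. As the units
have full rank, there is $u\in\Gamma$ with $\lambda_H(u)>1$ that contracts
$H/V_H$. This says that $\lambda_H(u)$ is a Pisot number of degree
$1+\operatorname{rank}\lambda_H(\Gamma)$, a condition that involves only the
character. We can therefore choose one element $u_\lambda$ for each character
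$\lambda$, valid for all $H$ with $\lambda_H=\lambda$.

A \emph{wall} is an affine hyperplane $W=H+m$ with $H\in\Hc$ and $m\in\Z^n$; its
character is $\lambda_H$. The $A_k$ permute the walls and preserve their
characters. A point is \emph{regular} if it lies on no wall. Put
\[
\rho(x,W)=\dist(x,V_H+m),
\]
which does not depend on the choice of $m\in W\cap\Z^n$. We say that $W$ is
\emph{$R$-visible at $x$} if $\rho(x,W)\leq R$. Only finitely many walls are
$R$-visible from a bounded set, because $\Z^n$ projects to a lattice in
$\R^n/V_H$.

Let $W$ have character $\lambda$ and let $u=u_\lambda$. Split $x-m$ modulo $V_H$
into its expanding and contracting parts. We obtain constants $C\geq1$ and
$0<\theta<1$, independent of $x$ and $W$, such that for $j\geq0$,
\begin{equation}\label{eq:visible}
\begin{aligned}
\dist(A_{ju}x,A_{ju}W)&=\lambda(u)^j\dist(x,W),\\
\rho(A_{ju}x,A_{ju}W)&\leq C\bigl(\lambda(u)^j\dist(x,W)+\theta^j\rho(x,W)\bigr).
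\end{aligned}
\end{equation}

\subsection{Description of the partition}

A \emph{box} is a bounded open convex polytope whose facets lie in walls. Each
group $\nu_H(\Z^n)$ has rank at least two and so is dense in $\R$. Hence every
point lies in arbitrarily small boxes.

Fix $\varepsilon>0$ with $2C\varepsilon<1$ and $\varepsilon\|A_k\|<1/4$ for
$|k|\leq1$. Choose finitely many boxes of diameter less than $\varepsilon$ whose
integer translates cover $\R^n$. For each of these boxes $Q$, and each wall that
cuts $Q$ and is $1$-visible at some point of $Q$, add the two halves of $Q$ to
the list. Call the resulting finite family $\Qc$.

The \emph{color} of a regular point $x$ is the set of $Q\in\Qc$ with
$x\in Q+\Z^n$. For each color $a$ that occurs, let $P_a\subset\T^n$ be the
interior of the closure of the set of points of color $a$. The sets $P_a$ are
disjoint and have diameter at most $\varepsilon$. Their closures cover the torus
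and are finite unions of convex polytopes. This is our partition $\Pc$. The
\emph{code} $c(x)$ of a regular point assigns to $k\in\Z^d$ the color of $A_kx$.

Colors and sides of walls carry the same information, in the following sense.

\begin{lemma}\label{lem:sides}
Let $x,x'\in\R^n$ be regular.
\begin{enumerate}
\item[(a)] There is a constant $R_0$ such that, if $x,x'$ are within distance
$1$ of a point $p$ and no wall that is $R_0$-visible at $p$ separates them, then
they have the same color.
\item[(b)] Suppose that $|x-x'|<1/4$ and that $c(x)_k=c(x')_k$ for $|k|\leq r$.
Then $|A_k(x-x')|<\varepsilon$ for $|k|\leq r$. If $r$ is large enough in terms
of $R$, no wall that is $R$-visible at $x$ separates $x$ from $x'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If the colors differ, an integer translate of some $Q\in\Qc$ contains
exactly one of the points. The wall through one of its facets separates them.
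Since $\Qc$ is finite, this wall is $R_0$-visible at $p$ for a uniform $R_0$.

(b) Two points of the same color at distance less than $1/4$ lie in the same
translate of a covering box. So they are at distance less than $\varepsilon$.
Because we added the halves, no wall that is $1$-visible at one of them
separates them. The first assertion follows by induction on $|k|$.

Let $W$ be $R$-visible at $x$, with character $\lambda$, and suppose it
separates $x$ from $x'$. Take $j$ with $\theta^jR\leq\varepsilon$ and suppose
$r\geq|ju|$, where $u=u_\lambda$. The wall $A_{ju}W$ separates $A_{ju}x$ from
$A_{ju}x'$, so it passes within $\varepsilon$ of $A_{ju}x$. By
\eqref{eq:visible} it is $1$-visible there. This is impossible, as the two
points have the same color.
\end{proof}

\subsection{Validity of the local rules}

\begin{proposition}\label{prop:local}
There is $r$ with the following property. A coloring $y$ of $\Z^d$ that agrees
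with some code on each $r$-cube agrees with some code on each finite set.
\end{proposition}

\begin{proof}
Put $b=\max_\lambda|u_\lambda|$ and
$R_1=C(2R_0+\max_\lambda\lambda(u_\lambda))$. Choose $\delta>0$ with
$\delta(1+\|A_l\|)<1/4$ for $|l|\leq b$. For each $k$, pick a regular point
$x_k$ with $c(x_k)_l=y_{k+l}$ for $|l|\leq r$. When $|k-k'|\leq b$, the codes of
$x_k$ and $A_{k-k'}x_{k'}$ agree on the $(r-b)$-cube around $0$. By
Lemma~\ref{lem:sides}(b) and hyperbolicity, the distance between these two
points in $\T^n$ tends to $0$ uniformly as $r\to\infty$.

We first find an orbit that follows the $x_k$, as in \cite{PT}. Let $A_h$ be
hyperbolic. For large $r$, the shadowing lemma for $A_h$ gives a point $x^{(k)}$
whose $A_h$-orbit stays very close to $(x_{k+jh})_{j\in\Z}$. For $|l|\le1$, the
$A_h$-orbits of $A_lx^{(k)}$ and $x^{(k+l)}$ stay close, so these points are
equal by expansiveness. Thus $x^{(k)}=A_kx^{(0)}$. Choosing lifts to $\R^n$, we
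obtain a point $x$ with
\[
|x_k-A_kx|<\delta\qquad\text{for all }k\in\Z^d.
\]

For a wall $W$, let $s(W,k)$ be the side of $W$ that contains $A_{-k}x_k$. Say
that $W$ is \emph{$R$-visible at site $k$} if $A_kW$ is $R$-visible at $A_kx$.
Apply Lemma~\ref{lem:sides}(b) to $x_k$ and $A_{k-k'}x_{k'}$, with $R=R_1+1$.
For large $r$ it gives
\begin{equation}\label{eq:propagate}
s(W,k)=s(W,k')\quad\text{whenever $W$ is $R_1$-visible at site $k$ and }
|k-k'|\leq b.
\end{equation}
In the next two paragraphs, $W$ has character $\lambda$ and $u=u_\lambda$.

Suppose that $x\notin W$ and that $W$ is $R_0$-visible at site $k$. Follow the
sites $k+ju$, $j\geq0$, up to the first one where the image of $x$ is at
distance more than $1$ from the image of $W$. By \eqref{eq:visible}, this site
exists and $W$ is $R_1$-visible all along the way. At the last site,
$s(W,k+ju)$ is the side containing $x$, since $\delta<1$. By
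\eqref{eq:propagate}, so is $s(W,k)$.

Suppose next that $x\in W$. For every $k$, \eqref{eq:visible} shows that $W$ is
$R_1$-visible at $k+ju$ for all large $j$. By \eqref{eq:propagate}, $s(W,k+ju)$
is eventually constant, and its limit does not change when $k$ is replaced by a
neighbor. Call this limit $s(W)$. If $W$ is $R_0$-visible at site $k$, it is
$R_1$-visible at $k+ju$ for every $j\geq0$, and so $s(W,k)=s(W)$.

We claim that the sides $s(W)$ of the finitely many walls through $x$ have a
common point. Fix a character $\lambda$, take $j$ large, and put
$v_\lambda=A_{-ju_\lambda}x_{ju_\lambda}-x$. Then $x+v_\lambda\in s(W)$ for all
walls through $x$ of character $\lambda$. Let $v$ be the sum over $\lambda$ of
the component of $v_\lambda$ in the $\lambda$-eigenspace of $\Gamma$. Then
$\nu_H(v)=\nu_H(v_{\lambda_H})$ for every $H$, so $x+v$ lies in every $s(W)$.

Finally, let $S\subset\Z^d$ be finite. Only finitely many walls are
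$R_0$-visible at some site of $S$. Take $t>0$ small and a regular point $x'$
very close to $x+tv$. By the three preceding paragraphs, $x'\in s(W,k)$ whenever
$k\in S$ and $W$ is $R_0$-visible at site $k$. Lemma~\ref{lem:sides}(a), with
$p=A_kx$, shows that $A_kx'$ has the color of $x_k$. Hence $c(x')$ agrees with
$y$ on $S$.
\end{proof}

\section{A Markov partition for actions of Cartan type}

\subsection{Markov partitions}

We recall the definitions of \cite{LM,Labbe,LS}. A \emph{topological partition}
$\Pc$ of $\T^n$ is a finite family of disjoint open sets $P_a$, the
\emph{atoms}, whose closures cover $\T^n$. Given an action, let $\X$ be the set
of colorings $y$ of $\Z^d$ for which all the sets
\[
D_m(y)=\bigcap_{|k|\leq m}A_{-k}P_{y_k}
\]
are nonempty. This is a subshift.

\begin{definition}
$\Pc$ is a \emph{Markov partition} if $\X$ is a shift of finite type and, for
every $y\in\X$, the set $\bigcap_m\overline{D_m(y)}$ is a single point $\pi(y)$.
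\end{definition}

The map $\pi\colon\X\to\T^n$ is then continuous, onto and equivariant
\cite[\S6.5]{LM}. We call $\Pc$ \emph{polyhedral} if the closure of each atom is
a finite union of convex polytopes.

\subsection{The existence theorem}

\begin{theorem}\label{thm:existence}
Every action of Cartan type has a polyhedral Markov partition. The map $\pi$ has
fibers of bounded size, and it is one-to-one over the complement of countably
many hyperplanes. For a Cartan action on $\T^n$, the fibers have at most $2^n$
points.
\end{theorem}

\begin{proof}
Take the partition of Section~\ref{sec:construction}. Regular points are dense,
so $\X$ is the closure of the set of codes. It has finite type by
Proposition~\ref{prop:local}. Two points of $\bigcap_m\overline{D_m(y)}$ have
orbits that stay within $\varepsilon$ of each other. By the choice of
$\varepsilon$, their difference lifts to a vector with bounded orbit, and such a
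vector is zero. So $\Pc$ is a Markov partition.

Each $y\in\pi^{-1}(x)$ is a limit of codes $c(x_i)$ with $x_i\to x$. We may
assume that all $x_i$ lie on the same sides of the walls through $x$. By
Lemma~\ref{lem:sides}(a), these sides determine $y$. There are at most $|\Hc|$
walls through $x$, and none if $x$ is regular. For a Cartan action, $|\Hc|=n$.
\end{proof}

\section{The actions with a smooth Markov partition}\label{sec:smooth}

Until Theorem~\ref{thm:classification}, $\Pc$ is an arbitrary Markov partition
of a mixing Anosov action. Its \emph{boundary} $\partial\Pc$ is the set of
points in the closures of at least two atoms. We call $\Pc$ \emph{piecewise
smooth} if $\partial\Pc$ is a finite union of sets $f(\overline U)$ modulo
$\Z^n$, where $U\subset\R^{n-1}$ is bounded, open and connected, and $f$ is a
$C^2$ embedding of a neighborhood of $\overline U$ into $\R^n$.

\subsection{Worms are infinite}

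A point is \emph{generic} if its orbit avoids $\partial\Pc$. Generic points are
dense by Baire's theorem. Since $A_k\pi(y)\in\overline{P_{y_k}}$, all elements
of $\pi^{-1}(x)$ agree at the site $k$ when $A_kx\notin\partial\Pc$. In
particular, a generic point has a single preimage $c(x)$, and these preimages
are dense in $\X$. If instead $A_kx\in\partial\Pc$, approaching $x$ by generic
points in two ways gives two elements of $\pi^{-1}(x)$ that differ at $k$.

\begin{lemma}\label{lem:worms}
There is $r$ such that the following hold for all $x\in\T^n$.
\begin{enumerate}
\item[(a)] A coloring that agrees with some element of $\pi^{-1}(x)$ on each
$r$-cube belongs to $\pi^{-1}(x)$.
\item[(b)] If $x\in\partial\Pc$, then for each $L\geq0$ there is $k$ with
$L\leq|k|\leq L+2r$ and $A_kx\in\partial\Pc$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\delta>0$ such that distinct orbits never stay within $2\delta$ of each
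other. Choose $r$ such that membership in $\X$ can be tested on $r$-cubes, and
such that elements of $\X$ that agree on the $r$-cube around $0$ have images
within $\delta$. Then (a) is immediate.

For (b), take $y,y'\in\pi^{-1}(x)$ with $y_0\neq y_0'$. Consider the sites where
they differ, and join two such sites if their distance is at most $2r$. It
suffices to show that the component $D$ of $0$ is infinite. Suppose not, and
choose a generic $x'$ whose code agrees with $y$ on the $2r$-neighborhood of
$D$. Let $y''$ equal $y'$ on $D$ and $c(x')$ elsewhere. On an $r$-cube that
misses $D$, $y''$ agrees with $c(x')$. On one that meets $D$, $y''$ agrees with
$y'$ and $c(x')$ agrees with $y$. So $y''\in\X$, and the orbit of $\pi(y'')$
stays within $2\delta$ of that of $x'$. The generic point $x'$ thus has two
preimages, a contradiction.
\end{proof}

\subsection{Smooth boundaries are flat}

\begin{lemma}\label{lem:growth}
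There are $a,c>0$ such that $|A_k^{\mathsf T}m|\geq c\,e^{a|k|}|m|^{-n}$ for all
$k\in\Z^d$ and $m\in\Z^n\setminus\{0\}$.
\end{lemma}

\begin{proof}
Take a composition series $(N_j)$ of $\Q^n$ for the commuting matrices
$A_k^{\mathsf T}$. Each quotient $N_j/N_{j-1}$ is a number field on which
$A_k^{\mathsf T}$ acts by a unit $\lambda(k)$, which is not a root of unity for
$k\neq0$. Let $\sigma$ range over its complex embeddings. The map
$k\mapsto(\log|\sigma\lambda(k)|)_\sigma$ is injective with discrete image, and
its coordinates sum to zero. Hence $\max_\sigma|\sigma\lambda(k)|\geq e^{a|k|}$
for some $a>0$.

If $m\in N_j\setminus N_{j-1}$, its class $\bar m$ is a nonzero element of a
fixed lattice in the field, so its norm is bounded away from zero. As every
$|\sigma\bar m|$ is $O(|m|)$, every $|\sigma\bar m|$ is at least a constant
times $|m|^{-n}$. Finally, $|A_k^{\mathsf T}m|$ is at least a constant times
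$\max_\sigma|\sigma(\lambda(k)\bar m)|$.
\end{proof}

The next theorem also applies to boundaries that are only partly smooth.

\begin{theorem}\label{thm:flat}
Let $\Pc$ be a Markov partition of a mixing Anosov $\Z^d$-action on $\T^n$. If
$\partial\Pc$ has upper box dimension less than $n$, every $C^2$ hypersurface
contained in $\partial\Pc$ is flat. In particular, if $\Pc$ is piecewise smooth,
then it is polyhedral.
\end{theorem}

\begin{proof}
Suppose that $\partial\Pc$ contains a curved piece. In suitable orthonormal
coordinates, it contains a graph $(t,f(t))$ over a small cube on which
$\partial_1^2f\neq0$. Let $\mu$ be the image on this graph of a smooth
probability density $\psi$ supported inside the cube. Then
\[
\widehat\mu(\xi',\xi_n)=\int e^{-2\pi i(\xi'\cdot t+\xi_nf(t))}\psi(t)\,dt
=O(|\xi|^{-1/2}).
\]
Indeed, if $|\xi'|$ exceeds a large multiple of $|\xi_n|$, one integration by
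parts gives $O(|\xi|^{-1})$. Otherwise we apply van der Corput's second
derivative test in $t_1$ \cite[Chapter~VIII]{Stein}.

For some $\kappa>0$, the $\delta$-neighborhood of $\partial\Pc$ has volume
$O(\delta^\kappa)$. Mollify its indicator at scale $\delta$. This gives a smooth
function $\varphi\geq0$, equal to $1$ on $\partial\Pc$, with
$\widehat\varphi(0)=O(\delta^\kappa)$ and
$\widehat\varphi(m)=O((\delta|m|)^{-2n-1})$. By Lemma~\ref{lem:growth},
\[
\mu(A_{-k}\partial\Pc)\leq\int\varphi(A_kx)\,d\mu(x)
\leq\sum_{m\in\Z^n}|\widehat\varphi(m)|\,|\widehat\mu(A_k^{\mathsf T}m)|
=O\bigl(\delta^\kappa+\delta^{-2n-1}e^{-a|k|/2}\bigr).
\]
With $\delta=e^{-a|k|/(8n+4)}$, this bound is summable over $k\in\Z^d$. By the
Borel--Cantelli lemma, $\mu$-almost every point returns to $\partial\Pc$ only
finitely often. This contradicts Lemma~\ref{lem:worms}(b).

If $\Pc$ is piecewise smooth, its boundary has box dimension $n-1$, so each of
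its pieces is flat. The lift of $\partial\Pc$ to the cube $[-1,2]^n$ then lies
in finitely many hyperplanes. These cut the cube into open convex cells, each
contained in the closure of a single atom. Hence $\Pc$ is polyhedral.
\end{proof}

\subsection{The arithmetic of a facet}

Assume from now on that $\Pc$ is polyhedral. In the cell decomposition just
used, the cells around any point are linked through their common faces of
dimension $n-1$. So $\partial\Pc$ is the union of those faces that separate
different atoms. It is therefore a finite union of images of compact convex
polytopes of dimension $n-1$, which we call \emph{facets}.

We use the theorem on unit equations \cite{ESS}: for $a_1,\dots,a_s\in\C^\times$
and a finitely generated subgroup of $(\C^\times)^s$, the equation
$\sum a_jx_j=1$ has only finitely many solutions in that subgroup with no
vanishing nonempty subsum.

\begin{lemma}\label{lem:contraction}
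Let a subgroup $\Gamma\subseteq\Z^d$ act linearly on a real vector space
$E\neq0$. Assume that the action is diagonalizable over $\C$ and that its
characters $\beta_j$ are injective. Let $Z\subset E$ be a nonempty finite union
of compact convex polytopes of full dimension. If every $p\in Z$ satisfies
$\gamma p\in Z$ for infinitely many $\gamma\in\Gamma$, then some $u\in\Gamma$
has $|\beta_j(u)|<1$ for all $j$.
\end{lemma}

\begin{proof}
Otherwise the open cone where all the linear forms $\log|\beta_j|$ are negative
is empty. By Gordan's theorem of the alternative, there are $c_j\geq0$, not all
zero, with $\sum c_j\log|\beta_j|=0$. In complex eigencoordinates, the function
$\Psi(p)=\prod|p_j|^{c_j}$ is then invariant and homogeneous of positive degree.
Let $p$ maximize $\Psi$ on $Z$. The maximum is positive.

Every return $\gamma p\in Z$ is again a maximizer, so $(1+t)\gamma p\notin Z$
for all $t>0$. It follows that $\gamma p$ lies on a hyperplane that bounds one
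of the polytopes and misses the origin. One such hyperplane serves for
infinitely many $\gamma$. Its equation reads $\sum a_j\beta_j(\gamma)=1$ for
certain $a_j\in\C$. For each of these $\gamma$, select a minimal subsum equal to
$1$. It has no vanishing subsum, and the same subsum is selected infinitely
often. By the theorem on unit equations, some $\beta_j$ takes one value
infinitely often. This contradicts injectivity.
\end{proof}

Fix a facet. Let $H=\ker\nu$ be its direction, and let its \emph{leaf} $\Lc$ be
the image of its affine hull in $\T^n$. Let $V$ be the span of $H\cap\Z^n$ and
$\T_V$ the corresponding subtorus. Let $\Gamma\subseteq\Z^d$ be the stabilizer
of $\Lc$, and define $\lambda$ by $\nu\circ A_\gamma=\lambda(\gamma)\nu$.

The $k$ for which $A_k\Lc$ is the leaf of a facet form finitely many cosets
$k_i+\Gamma$. Let $K\subset\Lc$ be the union of the sets $A_{-k_i}S$, where $S$
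is a facet with leaf $A_{k_i}\Lc$. We claim that there is a constant $r'$ such
that
\begin{equation}\label{eq:returns}
\text{for all $z\in K$ and $L\geq0$, some $\gamma\in\Gamma$ with
$L\leq|\gamma|\leq L+r'$ has $A_\gamma z\in K$.}
\end{equation}
Indeed, distinct leaves meet in a set of $(n-1)$-dimensional measure zero. So,
for almost every $z\in K$, each point $A_kz\in\partial\Pc$ lies on a facet with
leaf $A_k\Lc$. Then $k=k_i+\gamma$ with $A_\gamma z\in K$. For these $z$,
\eqref{eq:returns} follows from Lemma~\ref{lem:worms}(b), with
$r'=2r+4\max|k_i|$. They are dense in $K$, and for each $L$ the condition is
closed. This proves the claim. In particular, $\Gamma$ is infinite.

By mixing, $H$ is not rational, so $E=H/V$ is nonzero. The image of $\Lc$ in
$\T^n/\T_V$ is an injective copy of an affine space over $E$, on which $\Gamma$
acts affinely. A nonzero element of $\Gamma$ does not have the eigenvalue $1$,
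so it has a unique fixed point $\bar z$ there. By commutativity, all of $\Gamma$
fixes $\bar z$. It is a torsion point of $\T^n/\T_V$, again because $1$ is not
an eigenvalue. Taking it as origin gives an equivariant projection
$p\colon\Lc\to E$.

\begin{lemma}\label{lem:facet}
With this notation, the following hold.
\begin{enumerate}
\item[(a)] The rational part of the annihilator $V^\perp$ is isomorphic to the
field $F=\Q(\lambda(\Gamma))$, with $\Gamma$ acting by $\lambda$.
\item[(b)] Some $u\in\Gamma$ contracts $E$. Every nonzero multiple of $u$ acts
irreducibly on the rational part of $V^\perp$.
\item[(c)] $H$ and $V$ have the same stabilizer $G$, and $\Gamma$ has finite
index in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $V^\perp$ is the smallest rational subspace that contains $\nu$. The
kernel of $\lambda\colon\Q[\Gamma]\to F$ annihilates $\nu$, hence all of
$V^\perp$. So the rational part of $V^\perp$ is an $F$-vector space, say of
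dimension $e$. The action on $\R^n/V$ is thus diagonalizable over $\C$. Its
characters are the $\sigma\circ\lambda$, for the embeddings $\sigma$ of $F$,
each with multiplicity $e$. They are injective by mixing. On $E$, only the
multiplicity of $\lambda$ changes, and it drops by one.

By \eqref{eq:returns}, Lemma~\ref{lem:contraction} applies to $Z=p(K)$ and gives
$u$. If $e\geq2$, all conjugates of the unit $\lambda(u)$ would have modulus
less than $1$. So $e=1$, proving (a). For $j\geq1$, the characteristic
polynomial of $A_{ju}$ on $V^\perp$ is monic and integral, has constant term
$\pm1$, and has only one root outside the open unit disk. Such a polynomial is
irreducible, which proves (b).

An element that preserves $H$ preserves $V$. One that preserves $V$ commutes
with $A_u$ on $\R^n/V$, so it preserves the contracting space $H/V$. Finally,
$G$ permutes the finitely many fixed points of $A_u$ in $\T^n/\T_V$, and the
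elements of $G$ that fix $\bar z$ preserve $\Lc$.
\end{proof}

\subsection{Parallel worms}

So far, nothing prevents a facet from being stabilized by just one line of
$\Z^d$. We exclude this by finding a periodic point with many parallel worms.
Local rules must allow these worms to be resolved independently, and the torus
has too few dimensions to realize all the choices.

\begin{lemma}\label{lem:rankone}
If $d\geq2$, the group $\Gamma$ has rank at least two.
\end{lemma}

\begin{proof}
Suppose that $\Gamma=\Z u$, where $u$ contracts $E$. Then $G$ has rank one, so
$V\neq0$. Let $\Phi=p^{-1}(0)$. It is a coset of $\T_V$ and contains a torsion
point $z_0$.

\emph{Step 1: part of $\Phi$ is mapped into a facet.} The set $K$ contains
$z+B$ for some ball $B\subset V$ and some $z$ with $p(z)\neq0$. Large negative
multiples of $u$ push $p(z)$ out of the bounded set $p(K)$. So
\eqref{eq:returns} gives
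\[
A_{ju}(z+B)\subseteq K':=\bigcup_{0\leq i\leq r'}A_{-iu}K
\qquad\text{for all large }j.
\]
As $j\to\infty$, the point $A_{ju}z$ approaches $\Phi$. The set $A_{ju}B$
becomes dense in $\T_V$, since $A_u$ is mixing on $\T_V$. Thus the closed set
$K'$ contains $\Phi$, and one of its finitely many polytopes contains a nonempty
open subset $U$ of $\Phi$. This gives $k_0\in\Z^d$ such that $A_{k_0}U$ lies in
a facet of direction $A_{k_0}H$.

\emph{Step 2: a strip.} Let $\Sigma$ be the set of $k$ such that $A_kV$ is
contained in the direction $H'$ of some facet. It contains $k_0$. We show that
it is a finite union of cosets of $G$. If $A_kV\subseteq H'$, then
$0\neq V'^\perp\subseteq(A_kV)^\perp$, where $V'$ is the span of $H'\cap\Z^n$.
By Lemma~\ref{lem:facet}(b), the $\Gamma$-translates of $V'^\perp$ span
$(A_kV)^\perp$. By commutativity, the stabilizer of $V'$ therefore preserves
$A_kV$, and so it is contained in $G$. Being infinite, it contains a nonzero
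multiple of $u$. Irreducibility now gives $V'=A_kV$. For each facet, this
determines $k$ modulo $G$.

Let $\Sigma^+$ be the $2r$-neighborhood of $\Sigma$. Replace $u$ by a positive
multiple that fixes $z_0$. The set $\Sigma^+\setminus\Sigma$ is a finite union
of cosets $l+\Z u$.

\emph{Step 3: a periodic point that isolates the strip.} We look for a torsion
point $z\in U$ with
\begin{equation}\label{eq:isolated}
A_kz\notin\partial\Pc\qquad\text{for all }k\in\Sigma^+\setminus\Sigma.
\end{equation}
Write $z=z_0+t$ with $t\in\T_V$. For each of the representatives $l$, the set
$A_{-l}\partial\Pc$ meets $\Phi$ in finitely many pieces of affine hyperplanes
of $V$. The rational points of such a hyperplane lie in a proper rational affine
subspace. So there are finitely many nontrivial characters
$\chi_i\colon\T_V\to\R/\Z$ such that \eqref{eq:isolated} holds for every torsion
point $t$ with $\chi_i(A_{ju}t)\neq0$ for all $i$ and all $j\in\Z$.

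The characters $\chi_i\circ A_{ju}$ span a module $\Z[X^{\pm1}]/(f_i)$, where
$f_i$ is monic and nonconstant with constant term $\pm1$. A nonconstant integer
polynomial has a root modulo infinitely many primes. Choose distinct primes
$q_i$ and roots $\vartheta_i$ of $f_i$ modulo $q_i$; these roots are nonzero.
Evaluation at $\vartheta_i$ maps the module to $q_i^{-1}\Z/\Z$. This
homomorphism extends to all characters of $\T_V$, with values in the divisible
group $\Z[1/q_i]/\Z$. By duality, we obtain $t_i\in\T_V$, of order a power of
$q_i$, with
\[
\chi_i(A_{ju}t_i)=\vartheta_i^{\,j}/q_i\neq0\qquad(j\in\Z).
\]
Let $t=t_0+\sum_it_i$, where the order of $t_0$ is prime to every $q_i$. The
$q_i$-primary part of $\chi_i(A_{ju}t)$ is nonzero, so \eqref{eq:isolated}
holds. The possible $t_0$ are dense in $\T_V$, so we can also arrange that
$z\in U$.

\emph{Step 4: too many resolutions.} Since $A_{k_0}z\in\partial\Pc$, there are
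$y,y'\in\pi^{-1}(z)$ that differ at $k_0$. The stabilizer of $z$ has finite
index in $\Z^d$, while $G$ has infinite index. For any $N$, we can thus choose
$s_1,\dots,s_N$ fixing $z$ such that the sets $s_i+\Sigma^+$ are disjoint. On
each $s_i+\Sigma$, place the translate by $s_i$ of either $y$ or $y'$, and use
$y$ everywhere else. These translates belong to $\pi^{-1}(z)$. By
\eqref{eq:isolated}, all elements of $\pi^{-1}(z)$ agree on
$s_i+(\Sigma^+\setminus\Sigma)$. Lemma~\ref{lem:worms}(a) shows that the
resulting coloring belongs to $\pi^{-1}(z)$. So this fiber displays at least
$2^N$ patterns on the sites $s_i+k_0$.

Each of these patterns occurs in the codes of generic points arbitrarily close to
$z$. Near $z$, the color at a given site is determined by the sides of at most
$q$ hyperplanes, where $q$ depends only on $\Pc$. But $qN$ hyperplanes cut
$\R^n$ into at most $(qN+1)^n$ regions. This is a contradiction for large $N$.
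\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:classification}
Consider a mixing Anosov $\Z^d$-action on $\T^n$. Assume that $d\leq2$, or that
every $A_k$ with $k\neq0$ has an irreducible characteristic polynomial. The
following are equivalent.
\begin{enumerate}
\item[(i)] The action has a piecewise smooth Markov partition.
\item[(ii)] The action has a polyhedral Markov partition.
\item[(iii)] The restriction to some subgroup of finite index is conjugate over
$\Q$ to a direct sum of Cartan actions on $\T^{d+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:existence} shows that (iii) implies (ii), and
Theorem~\ref{thm:flat} shows that (i) and (ii) are equivalent. Assume (ii).

The stabilizer $\Gamma$ of the leaf of each facet has finite index. For $d=1$,
this holds because it is infinite. For $d=2$, it is Lemma~\ref{lem:rankone}. In
the irreducible case $V=0$, and we use Lemma~\ref{lem:facet}(c). Let $\Gamma_0$
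be the intersection of these stabilizers.

The forms $\nu\circ A_k$, over all facets and all $k$, span the dual of $\R^n$.
Otherwise they all vanish on some line $\ell$. Take a point $x$ whose orbit
avoids the leaves of all facets. Each connected set $A_k(x+\ell)$ then avoids
$\partial\Pc$. So all points of $x+\ell$ are generic with the same code, which
is absurd.

Each form $\nu\circ A_k$ lies in a rational subspace whose rational part, by
Lemma~\ref{lem:facet}, is a number field $F$ on which $\Gamma_0$ acts
irreducibly, by an injective character $\lambda$. A sum of irreducible modules
is the direct sum of some of them. So the dual of $\Q^n$, and therefore $\Q^n$
itself, is a direct sum of such fields.

Fix one of them and an embedding $\sigma\colon F\to\C$. The character
$\sigma\circ\lambda$ of $\Gamma_0$ occurs in the dual of $\C^n$, which is
spanned by the eigenvectors above. It is therefore the character $\lambda'$ of
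some facet. In particular $\sigma$ is real, as $\lambda(\Gamma_0)$ generates
$F$. Apply Lemma~\ref{lem:facet}(b) to that facet, and take a positive multiple
$u'\in\Gamma_0$ of the resulting element. The number $\lambda'(u')$ generates
$\sigma(F)$ and its other conjugates have modulus less than $1$. Thus the unit
$\lambda(u')$ has modulus greater than $1$ at $\sigma$ and less than $1$ at
every other embedding. As in the proof of Dirichlet's unit theorem, such units,
one for each $\sigma$, generate a group of rank $[F:\Q]-1$. Since $\lambda$ is
injective, $[F:\Q]=d+1$. This proves (iii).
\end{proof}

\subsection{Final remarks}

\begin{remark}
For $d=1$, condition (iii) is Cawley's. For $d=2$, her $2\times2$ blocks are
replaced by $3\times3$ blocks, and neither condition implies the other. No
element of the action in Section~\ref{sec:overview} has a piecewise smooth
Markov partition, yet the action has one. In the other direction, let $\Z^2$ act
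on the lattice $\Z[\sqrt2,\sqrt3]$ by the units $1+\sqrt2$ and $2+\sqrt3$. Each
generator has a polyhedral Markov partition of $\T^4$. The action has no
piecewise smooth one, because $3$ does not divide $4$.
\end{remark}

\begin{remark}
Every two-dimensional shift of finite type can be recoded by Wang tiles. So
Theorem~\ref{thm:existence} attaches a set of Wang tiles to each totally real
cubic field. Its periodic tilings are dense, since nonzero rational points of
$\T^3$ are regular. Every non-periodic tiling has a dense orbit. Indeed, the
proper closed invariant sets of a Cartan action on $\T^3$ are finite
\cite{Berend}. A proper subshift misses some code, so its image is finite, and
it is finite itself because $\pi$ is at most $8$-to-one.
\end{remark}

Two problems remain open. For $d\geq3$, our argument does not exclude facets
whose stabilizer has rank between $2$ and $d-1$.

\begin{question}
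Does Theorem~\ref{thm:classification} hold for $d\geq3$ without the
irreducibility assumption?
\end{question}

For $d=2$, we have shown that outside Cartan type no Markov partition is
piecewise smooth. We have not shown that a non-smooth one exists.

\begin{question}
Does every mixing Anosov $\Z^2$-action on a torus have a Markov partition?
\end{question}

\end{document}
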